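\documentclass[leqno,11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=2.7cm]{geometry}
\setlist[enumerate]{label=\normalfont(\roman*), ref=\roman*}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{cons}[thm]{Construction}
\numberwithin{equation}{section}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cstar}{\CC^\times}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dg}{\rightsquigarrow}

\begin{document}

\title{Smoothing tensor powers of non-smoothable algebras}
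\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finite dimensional commutative algebra which is not smoothable, but whose tensor square, and every higher tensor power, is smoothable. We also give a non-smoothable algebra of dimension $105$ whose tensor product with the dual numbers is smoothable. The examples are defined by quadrics and cubics attached to graphs. Their smoothings are obstructed by finitely many local conditions with no common solution, and in a tensor product these conditions can be met at different points. The proofs require no computer calculation.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Smoothable algebras, the finite dimensional commutative $\CC$-algebras which are limits of the algebra $\CC^d$ of functions on $d$ distinct points, are basic objects in the study of Hilbert schemes of points and in algebraic complexity theory. Iarrobino~\cite{I72} showed that non-smoothable algebras exist. Explicit examples were found by Iarrobino--Emsalem~\cite{IE78} and Shafarevich~\cite{S90}, and Cartwright--Erman--Velasco--Viray~\cite{CEVV09} proved that the smallest have dimension $8$. Many further examples are detected by Jelisiejew's criterion~\cite{J19} of trivial negative tangents.

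A tensor product of smoothable algebras is smoothable and, by work of Flavi--Jelisiejew--Micha{\l}ek~\cite{FJM24}, so is a symmetric power of a smoothable algebra. In this article we consider the converse problem: can a tensor power of a non-smoothable algebra be smoothable? For direct products no such thing can happen, since an algebra is smoothable exactly when its local factors are~\cite{BJ17}. The interest of tensor powers comes from a theorem of Bl\"aser--Lysikov~\cite{BL16}, which states that an algebra is smoothable if and only if its multiplication tensor has minimal border rank. This ties the smoothability of powers to Strassen's asymptotic rank conjecture and to the exponent of matrix multiplication; we refer to the discussion around Problem~XXXVI in Jelisiejew's list of open problems~\cite{J23}. Border rank is known to be strictly submultiplicative in examples, see~\cite{CGJ19,CGLV20}. However, we know of no earlier example in which a non-smoothable algebra becomes smoothable after tensoring with a non-zero algebra of any kind. Our main result is the following.

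\begin{thm}
\label{thm:main}
There is a finite dimensional local graded $\CC$-algebra $R$ which is not smoothable, and such that $R^{\otimes k}$ is smoothable for every $k \geq 2$.
\end{thm}

In the first part of this article we show that a single factor of the dual numbers
\[
\Lambda := \CC[t]/(t^2)
\]
can remove the obstruction to smoothing an algebra.

\begin{thm}
\label{thm:dual}
There is a graded algebra $A$, defined by quadrics with rational coefficients and with Hilbert function $(1,26,78)$, such that $A$ is not smoothable and $A \otimes \Lambda$ is smoothable.
\end{thm}

The algebra $A$ has deformation parameters $s_i$ indexed by the vertices of a cycle. Each edge of the cycle imposes one of two linear conditions on them, and no choice of these conditions has a non-zero solution. In a deformation of $A \otimes \Lambda$ the $s_i$ may depend on $t$, while the equation $t^2=0$ may acquire terms involving the generators of $A$. As a result, the conditions imposed by different edges need only hold at different values of $t$.

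This process uses up the factor $\Lambda$. In the second part of the article we construct an algebra which requires two such factors, but which gives both of them back. Theorem~\ref{thm:main} follows by setting $R := G \otimes \Lambda$ in the following result.

\begin{pro}
\label{pro:G}
There is a finite dimensional local graded algebra $G$ such that $G \otimes \Lambda$ is not smoothable, while $G^{\otimes k} \otimes \Lambda \otimes \Lambda$ is smoothable for every $k \geq 1$.
\end{pro}

Finally, we comment on the origin of our methods. We prove non-smoothability by classifying deformations of negative weight, an approach which goes back to Pinkham~\cite{P74} and was developed for finite schemes in~\cite{J19}. Our algebras have non-trivial negative tangent vectors, all of which are obstructed. The closest earlier use of this situation is the construction of generically non-reduced components by Jelisiejew--\v{S}ivic~\cite{JS22} and Jelisiejew~\cite{J22}. The deformations we write down are variants of Hartshorne's distractions of monomial ideals~\cite{H66}.

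\section{Lower deformations}
\label{sec:lower}

All algebras are commutative and unital, and defined over $\CC$. Given algebras $U'$ and $U$ of the same finite dimension $d$, we write $U' \dg U$ if the multiplication table of $U$ lies in the closure of the set of multiplication tables isomorphic to $U'$. Thus $U$ is \emph{smoothable} if $\CC^d \dg U$. We write $U^{\times N}$ for the direct product of $N$ copies of $U$, and call a local algebra \emph{square-zero} if the square of its maximal ideal vanishes. We use the following standard facts without further comment.
\begin{enumerate}
\item The relation $\dg$ is transitive, and is compatible with direct products and tensor products.
\item Every algebra of dimension $d$ degenerates to the square-zero algebra of dimension $d$, by rescaling a complement to the unit.
\item An algebra is smoothable if and only if each of its local factors is smoothable; see \cite[Theorem~$1.1$]{BJ17}.
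\end{enumerate}

\begin{dfn}
\label{dfn:lower}
Assign positive integer weights to the variables of a polynomial ring $\CC[x]$, and let $U = \CC[x]/(f_1,\ldots,f_r)$ be finite dimensional, where each $f_k$ is weighted homogeneous. A \emph{lower deformation} of $U$ is an algebra
\[
U' = \CC[x]/(f_1-\varphi_1,\ldots,f_r-\varphi_r)
\]
such that every monomial of $\varphi_k$ has smaller weight than $f_k$, and $\dim U' = \dim U$. We call $\varphi_k$ the \emph{tail} of $f_k$.
\end{dfn}

For any choice of tails the weights filter $U'$, and $\gr U'$ is a quotient of $U$. Hence we always have
\begin{equation}
\label{eq:upper}
\dim U' \leq \dim U.
\end{equation}
If equality holds then $\gr U' = U$, and so $U' \dg U$. In this case any monomial basis of $U$ is a basis of $U'$ compatible with the filtration, and we always assume that the tails are written in such a basis. The \emph{weight} of a non-zero element of $U'$ is its degree in the filtration, and its \emph{leading term} is its image in the corresponding graded piece of $U$.

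The following principle is a version of those used in \cite{P74,J19}. We include a proof of the form we require.

\begin{pro}
\label{pro:BB}
Let $U$ be as in Definition~\ref{dfn:lower}, with $d := \dim U > 1$. If $U$ is smoothable, it has a smoothable lower deformation which is not isomorphic to $U$.
\end{pro}
\begin{proof}
Fix a homogeneous basis $e_1=1,e_2,\ldots,e_d$ of $U$. Let $M$ be the affine space of commutative bilinear multiplications on this vector space with unit $e_1$, and let $\mu_0 \in M$ be the multiplication of $U$. The group $H$ of linear automorphisms fixing $e_1$ acts on $M$, and the grading defines a homomorphism $\Cstar \to H$ which fixes $\mu_0$. This grades the coordinate ring of $M$, the coefficient of $e_k$ in $e_ie_j$ having degree $\wt(e_i)+\wt(e_j)-\wt(e_k)$. The discriminant of the trace form is homogeneous of degree $2\sum_i \wt(e_i) > 0$.

Choose a $\Cstar$-stable affine subspace $L \subset M$ through $\mu_0$ which is complementary to the tangent space of the orbit $H\mu_0$. Then $\mu_0$ is an isolated point of $L \cap H\mu_0$. Moreover $H \times L \to M$ is smooth at $(1,\mu_0)$, so $\mu_0$ lies in the closure of the set of points of $L$ isomorphic to $\CC^d$. Let $X = \Spec S$ be an irreducible component of this closure containing $\mu_0$. Every point of $X$ is a smoothable algebra, and $S$ is a $\ZZ$-graded domain. Since the discriminant does not vanish on $X$, we have $S_{>0} \neq 0$.

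The morphism $\Proj S_{\geq 0} \to \Spec S_0$ is projective and dominant, and hence surjective. Thus there is a point $\mu \in X$, with the same image in $\Spec S_0$ as $\mu_0$, at which some homogeneous $f \in S_{>0}$ is non-zero. If $g \in S$ is homogeneous of negative degree then some product $f^ag^b$, with $a,b>0$, lies in $S_0$. This product vanishes at the fixed point $\mu_0$, and so $g(\mu)=0$. It follows that $\mu$ is a filtered algebra with associated graded algebra $U$. Lifting the generators of $U$, and using \eqref{eq:upper}, we see that it is a lower deformation. Finally, $\mu \neq \mu_0$ and the $\Cstar$-orbit of $\mu$ is contained in $L$ and has $\mu_0$ in its closure. Hence $\mu \notin H\mu_0$.
\end{proof}

\section{Smoothing with the dual numbers}
\label{sec:dual}

\subsection{Graph algebras}

We call two vertices of a finite graph \emph{distant} if they are distinct and not adjacent. An \emph{edge monomial} is a product $x_ix_j$ where $\{i,j\}$ is an edge.

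\begin{dfn}
\label{dfn:graph}
Fix a finite graph and, for each vertex $m$, a linear combination $q_m$ of edge monomials. The associated \emph{graph algebra} has a generator $x_m$ for each vertex, and relations
\[
x_ix_j = 0 \quad (i,j \text{ distant}), \qquad x_m^2 = q_m.
\]
The edge monomials form a basis of its degree two part. We call an edge \emph{plain} if its monomial appears in no $q_m$, and we call the algebra \emph{well separated} if the following conditions hold.
\begin{enumerate}
\item\label{it:plain} For any distinct vertices $b$ and $m$, there are at least two vertices $k$ which are distant from $m$ and joined to $b$ by a plain edge. For at least one such $k$, every monomial of $q_m$ involves a vertex distant from $k$.
\item\label{it:connected} For each vertex $j$, the vertices distant from $j$ span a connected subgraph.
\end{enumerate}
\end{dfn}

The lower deformations of a well separated algebra are all described by equations
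\begin{equation}
\label{eq:deformed}
x_ix_j = 0 \quad (i,j \text{ distant}), \qquad x_m^2 = q_m + s_mx_m.
\end{equation}
We prove this in the generality needed in \S\ref{sec:obstruction}. \emph{Unless we state otherwise, $t$ has weight $2$ and all other variables have weight $3$.}

\begin{pro}
\label{pro:normal_form}
Let $B$ and $B'$ be finite dimensional well separated graph algebras, with generators $x_i$ and $y_i$ respectively. Let $U$ be the quotient of $B \otimes B'$ by a (possibly empty) set of cubic forms, and let $U'$ be a lower deformation of $U \otimes \Lambda$.

After subtracting a polynomial in $t$ of degree at most one from each $x_i$ and $y_i$, the relations \eqref{eq:deformed} hold in $U'$ for some $s_m \in \CC[t]$ of degree at most one, as do the analogous relations among the $y_i$. If the tails of the relations attached to distant pairs have degree at most one, it suffices to subtract constants.

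The same statement holds if $B'$ or $\Lambda$, or both, are omitted. In the absence of $\Lambda$ all polynomials in $t$ are replaced by constants.
\end{pro}
\begin{proof}
We treat the variables $x_i$; the argument for the $y_i$ is the same. The basis monomials of weight less than $6$ are $1$, $t$, $x_i$, $y_i$, $tx_i$, and $ty_i$. Thus a homogeneous element of weight $\delta<6$ has the form $\nu L$, where $\nu \in \{1,t\}$ is determined by $\delta$, and $L$ is either a constant or a linear form in $x$ and $y$.

Suppose that the products $x_ix_j \in U'$, for $i$ and $j$ distant, do not all vanish. Let $\delta$ be the largest of their weights, and let $\nu L_{ij}$ be the part of $x_ix_j$ of weight $\delta$. If $j$ and $k$ are both distant from $i$, the identity $x_k(x_ix_j) = x_j(x_ix_k)$ gives
\begin{equation}
\label{eq:syzygy}
x_kL_{ij} = x_jL_{ik} \quad \text{in } B \otimes B'.
\end{equation}
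Taking $k \neq j$, we see that $L_{ij}$ is a linear form in the variables $x$ alone. Fix $b \notin \{i,j\}$. By condition~\eqref{it:plain} we may choose $k \neq j$, distant from $i$, such that $\{b,k\}$ is plain. The monomial $x_bx_k$ does not appear on the right hand side of \eqref{eq:syzygy}, and so $x_b$ does not appear in $L_{ij}$. Hence $L_{ij} = \alpha_{ij}x_i + \alpha_{ji}x_j$.

If $i$ and $i'$ are adjacent, and both are distant from $j$, the identity $x_{i'}L_{ij} = x_iL_{i'j}$ gives $\alpha_{ij} = \alpha_{i'j}$. By condition~\eqref{it:connected}, $\alpha_{ij}$ is a number $\alpha_j$ depending only on $j$. Now replace each $x_i$ by $x_i - \alpha_i\nu$. Since $\nu^2$ has weight less than $\delta$, this lowers $\delta$. After finitely many steps we have $x_ix_j=0$ for all distant pairs. Note that $\nu=t$ is used only if $\delta=5$, which does not occur if these tails have degree at most one.

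Next, expand $x_m^2-q_m \in U'$ in the monomial basis, and let $s_m(t)x_m$ be the sum of its terms in $x_m$ and $tx_m$. Suppose that $\psi := x_m^2-q_m-s_mx_m$ is non-zero, with leading term $\nu L$. For each $b \neq m$, choose $k$ as in the last sentence of condition~\eqref{it:plain}. Then $x_k\psi=0$, and so $x_kL=0$. It follows that $L$ is a linear form in $x$ alone, and that it does not involve $x_b$. Since it does not involve $x_m$ either, $L=0$, a contradiction.
\end{proof}

\subsection{Circulant algebras}

We now describe the graph algebras we use. Distances are measured around the cycle $\ZZ/n$.

\begin{cons}
\label{cons:circulant}
Fix $n \geq 24$, and join two elements of $\ZZ/n$ by a \emph{short} edge if they lie at distance $1$, $3$, or $4$. If $20$ divides $n$ we may also choose to add \emph{long} edges, joining all pairs $i,j$ such that $i-j \equiv 10 \pmod{20}$. Fix the following constants:
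\begin{enumerate}
\item $a_i,b_i \in \CC$ such that $a_ib_i \neq 1$, and $\epsilon_i \in \{0,1\}$, for each $i \in \ZZ/n$;
\item $c_{ij},c_{ji} \in \CC$ such that $c_{ij}c_{ji} \neq 1$, for each long edge $\{i,j\}$.
\end{enumerate}
Write $z_i := x_ix_{i+1}$ and, summing over the long edges $\{m,j\}$, set
\[
q_m := a_mz_m + b_{m-1}z_{m-1} + z_{m-4} + z_{m+3} + \epsilon_{m-3}z_{m-3} + \sum_j c_{mj}x_mx_j.
\]
We call the resulting graph algebra a \emph{circulant algebra}.
\end{cons}

The only triangles in this graph are the sets $\{i,i+1,i+4\}$ and $\{i-3,i,i+1\}$. Observe too that $z_i$ appears in $q_m$ only if $m \in \{i,i+1,i+4,i-3\}$, or if $m=i+3$ and $\epsilon_i=1$. Each monomial $z_i$ imposes a condition on the parameters $s_i$ and $s_{i+1}$, given by the quadratic form
\[
Q_i(s) := (s_i + a_is_{i+1})(s_{i+1}+b_is_i).
\]

\begin{lem}
\label{lem:eigenvector}
Let $x_m$ and $s_m$ be elements of any $\CC$-algebra which satisfy \eqref{eq:deformed}, with $q_m$ as in Construction~\ref{cons:circulant}. Then $x_mz_i=0$ for $m \notin \{i,i+1\}$, and
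\[
x_iz_i = \frac{s_i+a_is_{i+1}}{1-a_ib_i}\,z_i, \qquad x_{i+1}z_i = \frac{s_{i+1}+b_is_i}{1-a_ib_i}\,z_i, \qquad Q_i(s)z_i=0.
\]
If $\epsilon_i=1$ then we also have $(s_{i+1}+b_is_i)z_i=0$.
\end{lem}
\begin{proof}
We refer to the equation for $x_m^2$ as the $m$th relation. By our description of the triangles, $x_mz_i=0$ unless $m \in \{i,i+1,i+4,i-3\}$. The vertices $i+4$ and $i-3$ are distant, so multiplying the $(i+4)$th relation by $x_{i-3}$ gives
\[
0 = x_{i-3}(z_i+z_{i+7}+\epsilon_{i+1}z_{i+1}) = x_{i-3}z_i.
\]
In the same way the $(i-3)$th relation gives $0=x_{i+4}(z_{i-7}+z_i+\epsilon_{i-6}z_{i-6})=x_{i+4}z_i$. This proves the first claim.

Now multiply the $i$th relation by $x_{i+1}$, and the $(i+1)$th by $x_i$. Using the first claim we obtain
\[
(x_i-a_ix_{i+1}-s_i)z_i=0, \qquad (x_{i+1}-b_ix_i-s_{i+1})z_i=0,
\]
which we solve for $x_iz_i$ and $x_{i+1}z_i$. Multiplying the $(i+4)$th relation by $z_i$ gives $z_i^2=0$; that is, $Q_i(s)z_i=0$. Finally, if $\epsilon_i=1$, multiplying the $(i+3)$th relation by $x_{i+1}$ gives $x_{i+1}z_i=0$.
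\end{proof}

By a \emph{face} we mean the empty set, a vertex, or an edge which is not of the form $\{i,i+1\}$.

\begin{lem}
\label{lem:dimension}
A circulant algebra $B$ vanishes in degree three. Hence $\dim B$ is equal to $n$ plus the number of faces.
\end{lem}
\begin{proof}
Applying Lemma~\ref{lem:eigenvector} with $s=0$, every product $x_mz_i$ vanishes. Hence so does every product of three distinct variables. For a long edge $\{i,j\}$ we then have $x_i^2x_j = c_{ij}x_ix_j^2 = c_{ij}c_{ji}x_i^2x_j$, and so $x_i^2x_j=0$. It follows that $x_i^2x_k = q_ix_k = 0$ for all $i$ and $k$.
\end{proof}

\subsection{Constructing a deformation}

Fix a circulant algebra $B$, polynomials $s_m \in \CC[t]$ of degree at most one, and a polynomial
\[
h = h_0(t) - g(x),
\]
where $h_0$ is a monic quadratic and $g$ is a linear form. We let $B(s,h)$ denote the quotient of $\CC[x,t]$ by $h$ and the relations \eqref{eq:deformed}. By \eqref{eq:upper} it has dimension at most $2\dim B$, and in the case of equality it is a lower deformation of $B \otimes \Lambda$.

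Each face $\gamma$ determines a line $\ell_\gamma$, parametrised by $t$, on which the relations \eqref{eq:deformed} hold. Taking $c_{mj}=0$ unless $\{m,j\}$ is a long edge, this line is given by the equations
\[
x_m=0 \quad (m \notin \gamma), \qquad x_m = s_m(t)+\sum_{j \in \gamma}c_{mj}x_j \quad (m \in \gamma).
\]
The restriction of $h$ to $\ell_\gamma$ is a monic quadratic in $t$.

\begin{dfn}
We say that a zero of $h$ is \emph{marked by $i$} if either
\begin{enumerate}
\item it lies on $\ell_{\{i\}}$ and $s_{i+1}+b_is_i$ vanishes there, or
\item $\epsilon_i=0$, it lies on $\ell_{\{i+1\}}$, and $s_i+a_is_{i+1}$ vanishes there.
\end{enumerate}
\end{dfn}

\begin{pro}
\label{pro:counting}
Assume the following conditions.
\begin{enumerate}
\item For each face $\gamma$, the polynomial $h$ has two distinct zeroes on $\ell_\gamma$. At both of them $x_m \neq 0$ for all $m \in \gamma$ and, if $\gamma$ is a vertex, $s_m \neq 0$ for all $m$.
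\item Each $i \in \ZZ/n$ marks two of these points.
\end{enumerate}
Then $B(s,h)$ is a lower deformation of $B \otimes \Lambda$, supported at these points. Its local factor at a point with $k$ marks is the square-zero algebra of dimension $k+1$. In particular $B(s,h)$ and $B \otimes \Lambda$ are smoothable.
\end{pro}
\begin{proof}
Points coming from different faces are distinct, since they have different sets of non-zero coordinates. We show that each mark gives a tangent vector.

Consider a point of $\ell_{\{i\}}$ marked by $i$. Define a vector $v$ by setting
\[
v_{i+1}=1, \quad v_i=a_i, \quad v_{i+4} = -\frac{s_i}{s_{i+4}}, \quad v_{i-3} = -\frac{s_i}{s_{i-3}}, \quad v_{i+3}=-\frac{\epsilon_is_i}{s_{i+3}},
\]
and taking all other components, including the $t$ component, to be zero. As $v$ is supported on $i$ and its neighbours, it is tangent to the equations attached to distant pairs. We have $dz_i(v)=s_i$, while the differential of every other monomial appearing in any $q_m$ vanishes on $v$. The linearisation of the $(i+1)$th relation therefore reads $s_{i+1}+b_is_i=0$, and the other relations hold by our choice of $v$. For a point of $\ell_{\{i+1\}}$ marked by $i$ we take instead
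\[
v_i=1, \quad v_{i+1}=b_i, \quad v_{i+4}=-\frac{s_{i+1}}{s_{i+4}}, \quad v_{i-3}=-\frac{s_{i+1}}{s_{i-3}}.
\]

In either case $h$ has a simple zero on the line, so after adding a multiple of the direction of the line we may assume that $dh(v)=0$. A point of $\ell_{\{i\}}$ can only be marked by $i$ or $i-1$, and the corresponding vectors have $(v_{i+1},v_{i-1})$ equal to $(1,0)$ and $(0,1)$ respectively. Hence the local factor at a point with $k$ marks has embedding dimension at least $k$.

Summing over all points, Lemma~\ref{lem:dimension} gives $\dim B(s,h) \geq 2 \dim B$. By \eqref{eq:upper} equality holds throughout, which proves the result.
\end{proof}

\subsection{The first example}

\begin{eg}
\label{eg:An}
Let $n \geq 26$ be congruent to $2$ modulo $4$. We let $A_n$ be the circulant algebra with no long edges, with $\epsilon_i=0$ for all $i$, and with
\[
a_i=b_i=-2 \quad (i \text{ even}), \qquad a_i=b_i=-1/3 \quad (i \text{ odd}).
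\]
By Lemma~\ref{lem:dimension} its Hilbert function is $(1,n,3n)$. We record three properties of $A_n$.

First, it is well separated. The plain edges are those of length $3$ and $4$. To check condition~\eqref{it:plain} we may assume by symmetry that $m=0$ and $1 \leq b \leq n/2$. A vertex $k$ distant from $0$ satisfies the last sentence of this condition unless $k=\pm7$. If $b=1$ we take $k \in \{5,-2\}$, and otherwise we take $k \in \{b+3,b+4\}$. The vertices distant from $0$ are $\pm2$ and $5,\ldots,n-5$, and these span a connected subgraph.

Second, the equations $Q_i(s)=0$ have no non-zero solution $s \in \CC^n$. Indeed, they state that $s_{i+1}=2^{\pm1}s_i$ for $i$ even, and $s_{i+1}=3^{\pm1}s_i$ for $i$ odd. Since $n/2$ is odd, the product of these ratios around the cycle is never equal to $1$.

Third, Proposition~\ref{pro:counting} applies to
\begin{equation}
\label{eq:An_data}
s_i = t+(-1)^i, \qquad h = t^2-7+\sum_i(-1)^ix_i.
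\end{equation}
The restriction of $h$ to $\ell_\gamma$ is $t^2-7$ if $\gamma$ is empty, and is one of $t^2-5$ and $t^2\pm2t-5$ if $\gamma$ is an edge. It is $(t+3)(t-2)$ for an even vertex, and $(t-3)(t+2)$ for an odd vertex. All these polynomials have simple roots different from $\pm1$. An even index $i$ marks the point $t=-3$ of $\ell_{\{i\}}$ and the point $t=3$ of $\ell_{\{i+1\}}$. An odd index $i$ marks the point $t=-2$ of $\ell_{\{i\}}$ and the point $t=2$ of $\ell_{\{i+1\}}$. Note that every zero of $h$ on a line $\ell_{\{i\}}$ has exactly one mark.
\end{eg}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
By Proposition~\ref{pro:normal_form}, a lower deformation of $A_n$ satisfies \eqref{eq:deformed} for some $s \in \CC^n$. Each $z_i$ is a basis element, so $Q_i(s)=0$ for all $i$ by Lemma~\ref{lem:eigenvector}. Thus $s=0$, and the deformation is isomorphic to $A_n$. By Proposition~\ref{pro:BB}, $A_n$ is not smoothable. However, $A_n \otimes \Lambda$ is smoothable by Proposition~\ref{pro:counting}. We set $A := A_{26}$.
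\end{proof}

\section{Recovering the dual numbers}
\label{sec:recovering}

We build the algebra $G$ from two graph algebras, $E$ and $P$. The first has the property that $E \otimes \Lambda$ deforms to a product of copies of
\[
\Lambda_2 := \Lambda \otimes \Lambda.
\]
The role of the second is to prevent this deformation from being used until a factor of $\Lambda$ has been spent.

\subsection{The algebra $E$}

Consider the $63$ translates of the subsets
\[
\{0,3,7\}, \qquad \{0,4,7\}, \qquad \{0,3,9,13\}
\]
of $\ZZ/21$, and let $\cN$ be the set of their preimages in $\ZZ/42$. Each of the three subsets contains exactly one pair at distance $3$, exactly one at distance $4$, and none at a smaller distance. The third contains no pair at distance $7$. Consequently no member of $\cN$ contains another. Moreover, each vertex of $\ZZ/42$ lies in exactly $10$ members of $\cN$, and each edge of length $3$ or $4$ lies in exactly $3$.

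\begin{cons}
\label{cons:E}
We form $E$ from $A_{42}$ by adjoining a variable $u_N$ for each $N \in \cN$, subject to the relations
\begin{equation}
\label{eq:u}
u_Nu_{N'}=0 \quad (N,N' \in \cN), \qquad u_Nx_m=0 \quad (m \notin N).
\end{equation}
Thus $E$ is a graph algebra, with a new vertex $N$ joined by a plain edge to each element of $N$, and with $q_N=0$.
\end{cons}

\begin{pro}
\label{pro:E}
The algebra $E$ is well separated and is not smoothable. Moreover, we have that $\Lambda_2^{\times M} \dg E \otimes \Lambda$ for some $M$.
\end{pro}
\begin{proof}
Let $E_{\cN'}$ be the algebra obtained by using only a subset $\cN' \subseteq \cN$. We first check that each $E_{\cN'}$ is well separated. Condition~\eqref{it:plain} was verified in Example~\ref{eg:An} if $b$ and $m$ both lie in $\ZZ/42$. There are three further cases.
\begin{enumerate}
\item If $m \in \ZZ/42$ and $b=N$, we use elements of $N$ at distance at least $11$ from $m$. There are at least three of these, as $N+21=N$.
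\item If $m=N$ and $b \in \ZZ/42$, at least two of $b\pm3$ and $b\pm4$ lie outside $N$, as $N$ contains no two consecutive elements.
\item If $m=N$ and $b=N'$, we use the set $N' \setminus N$, which has at least two elements.
\end{enumerate}
The first case also shows that condition~\eqref{it:connected} still holds for $j \in \ZZ/42$. For $j=N$, the complement of $N$ in $\ZZ/42$ is connected, since each $i \in N$ is bypassed by the path $i-1,i+2,i+1$. Every other new vertex is adjacent to this complement.

We show that $E_{\cN'}$ is not smoothable by induction on the size of $\cN'$. If it were, it would have a smoothable lower deformation $U'$, given by \eqref{eq:deformed} for some $s \neq 0$. As in the proof of Theorem~\ref{thm:dual}, $s_m=0$ for all $m \in \ZZ/42$. Hence the set $\cN''$ of those $N \in \cN'$ such that $s_N=0$ is a proper subset of $\cN'$. The local factor of $U'$ at the origin is $E_{\cN''}$, which is not smoothable by induction. This is a contradiction.

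Finally, let $V := A_{42}(s,h)$, with $s$ and $h$ as in \eqref{eq:An_data}. Adjoining the $u_N$ to $V$, subject to \eqref{eq:u}, we obtain the algebra
\[
V' = V \oplus \bigoplus_{N \in \cN}u_N\cdot V_N, \qquad V_N := V/(x_m : m \notin N).
\]
Let $f_N$ be the number of faces contained in $N$. The scheme $\Spec V_N$ has $2f_N$ points, while $\dim A_{42}/(x_m : m \notin N) \leq f_N$ as $N$ contains no two consecutive elements. Thus $\dim V' \geq 2\dim E$. By \eqref{eq:upper}, $V'$ is a lower deformation of $E \otimes \Lambda$ and each $V_N$ is reduced.

It follows that every local factor of $V'$ is square-zero. At a point of $\ell_\gamma$ its dimension is $1+63$ if $\gamma$ is empty, $2+10$ if $\gamma$ is a vertex, and $1+3$ if $\gamma$ is an edge. These numbers are divisible by $4$, so each local factor is a degeneration of a product of copies of $\Lambda_2$.
\end{proof}

\subsection{The algebra $P$}

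\begin{cons}
\label{cons:P}
Let $n=640$, and include the long edges. Divide $\ZZ/640$ into the \emph{halves} $\{0,\ldots,319\}$ and $\{320,\ldots,639\}$, so that each vertex is joined by long edges to $16$ vertices in each half. We call a long edge \emph{crossing} if it meets both halves. Let $P$ be the circulant algebra with the following constants.
\begin{enumerate}
\item $(a_i,b_i,\epsilon_i)$ is $(-2,-2,0)$ for $i=319$, is $(-3,-3,0)$ for $i=639$, and is $(0,-1,1)$ for every other $i$.
\item The constants $c_{ij}$ attached to crossing edges are algebraically independent over $\QQ$, and all the other $c_{ij}$ vanish.
\end{enumerate}
\end{cons}

Suppose that $s_m$ is equal to $s_+$ on the first half and $s_-$ on the second. Then
\begin{equation}
\label{eq:two_quadrics}
Q_{319} = (s_+-2s_-)(s_--2s_+), \qquad Q_{639} = (s_--3s_+)(s_+-3s_-),
\end{equation}
and the only common zero of these forms is $s_+=s_-=0$. From now on we write $s=(s_+,s_-)$ for parameters of this type.

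\begin{lem}
\label{lem:P}
The algebra $P$ is well separated, and Proposition~\ref{pro:counting} applies to
\begin{equation}
\label{eq:P_data}
s=(t+1,t-1), \qquad h = t^2-4+\tfrac52(x_{319}-x_{320}).
\end{equation}
\end{lem}
\begin{proof}
Suppose that $k$ lies at distance at least $8$ from $m$, and that $k \not\equiv m+10 \pmod{20}$. Then $k$ is distant from $m$, and from some vertex of each monomial of $q_m$. If $b$ lies at distance at least $12$ from $m$, at least three of $b\pm3$ and $b\pm4$ are such vertices. Otherwise $b \not\equiv m \pmod{20}$, and we use the $16$ long edges from $b$ to its own half. These are plain, and at most one ends within distance $7$ of $m$. This proves condition~\eqref{it:plain}. Condition~\eqref{it:connected} holds as in Example~\ref{eg:An}, since each long neighbour $i$ of $j$ is bypassed by the path $i-1,i+2,i+1$.

If all the $c_{ij}$ were zero, the restriction of $h$ to $\ell_\gamma$ would be $(t+3)(t-\frac12)$ if $319 \in \gamma$, would be $(t-3)(t+\frac12)$ if $320 \in \gamma$, and would be $t^2-4$ otherwise. Thus the first condition of Proposition~\ref{pro:counting} would hold. This is a Zariski open condition defined over $\QQ$, so it also holds for our choice of constants.

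The index $319$ marks the point $t=-3$ of $\ell_{\{319\}}$ and the point $t=3$ of $\ell_{\{320\}}$. The index $639$ marks the point $t=2$ of $\ell_{\{639\}}$ and the point $t=-2$ of $\ell_{\{0\}}$. Every other $i$ marks both zeroes of $h$ on $\ell_{\{i\}}$.
\end{proof}

The crossing edges ensure that, in contrast with $E$, the corresponding deformations of $P \otimes \Lambda$ always contain a reduced point.

\begin{lem}
\label{lem:reduced_point}
Let $s_+,s_- \in \CC[t]$ have degree at most one and not both be zero, and let $h=h_0(t)-g(x)$ with $g \neq 0$. Then $\Spec P(s,h)$ has a reduced point whose non-zero $x$ coordinates are indexed by a crossing edge.
\end{lem}
\begin{proof}
Fix a crossing edge $\{i,j\}$. As it lies in no triangle, the part of $\Spec P(s,h)$ on which $x_ix_j \neq 0$ is defined by $x_m=0$ for $m \notin \{i,j\}$, together with
\begin{equation}
\label{eq:edge}
x_i=s_i+cx_j, \qquad x_j=s_j+c'x_i, \qquad h=0,
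\end{equation}
where $(c,c')=(c_{ij},c_{ji})$. Suppose that $x_i$ appears in $g$. We claim that, for general $(c,c')$, the equations \eqref{eq:edge} have a reduced solution with $x_ix_j \neq 0$.

The equation $h=0$ defines an irreducible surface $\Sigma$ in the space with coordinates $(t,x_i,x_j)$. On $\Sigma$ the function $x_i$ is a polynomial of degree two in $t$ plus a multiple of $x_j$. Consider the rational map from $\Sigma$ to the plane given by $c=(x_i-s_i)/x_j$ and $c'=(x_j-s_j)/x_i$. We have that
\[
x_ix_j(1-cc') = s_j(x_i-s_i)+s_ix_j.
\]
This function is non-zero on $\Sigma$: if $s_j \neq 0$ we see this by setting $x_j=0$, and otherwise $s_i \neq 0$. Where $cc' \neq 1$ the fibres of the map are finite, since $h$ is a monic quadratic on the line defined by the first two equations in \eqref{eq:edge}. Hence the map is dominant and generically \'etale, which proves the claim.

Let $K$ be the field generated by the coefficients of $s_+$, $s_-$, and $h$. If $r \geq 1$ variables appear in $g$, the transcendence degree of $K$ over $\QQ$ is at most $r+6$. The number $e$ of crossing edges which involve one of these variables is at least $8r$. If the lemma fails then, by the claim, $c_{ij}$ and $c_{ji}$ are algebraically dependent over $K$ for each of these edges. Since these $2e$ constants are independent over $\QQ$, we obtain $2e \leq r+6+e$. This contradicts $e \geq 8r$.
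\end{proof}

\subsection{The algebra $G$}

\begin{cons}
\label{cons:G}
We keep the notation $x_m$ and $z_i$ for elements of $P$, and from now on write $y_i$ for the generators of $E$. Here $i$ runs over all vertices of the graph of $E$, including the vertex $0 \in \ZZ/42$. Let $w := x_0x_{10} \in P$, the monomial of a plain long edge. We define
\[
G := (P \otimes E)/\big(w(y_i-y_0) : i \neq 0\big).
\]
\end{cons}

The element $w$ lies in the socle of $P$, and the quotient of $E$ by the forms $y_i-y_0$ is $\CC[y_0]/(y_0^2)$. Hence $G$ has a basis consisting of $w$, $wy_0$, and the products of a basis monomial of $P$ other than $w$ with a basis monomial of $E$.

\begin{rem}
\label{rem:w}
In any algebra in which \eqref{eq:deformed} holds for $P$, we have that
\[
x_0w=s_0w, \qquad x_{10}w=s_{10}w, \qquad x_mw=0 \quad (m \neq 0,10).
\]
The last equation holds because $\{0,10\}$ lies in no triangle. To obtain the others, multiply the $0$th relation by $x_{10}$ and the $10$th by $x_0$, and apply Lemma~\ref{lem:eigenvector}.
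\end{rem}

\begin{pro}
\label{pro:regenerate}
We have that $\Lambda_2^{\times M} \dg G \otimes \Lambda_2$ for some $M$.
\end{pro}
\begin{proof}
Let $V := P(s,h)$, with $s$ and $h$ as in \eqref{eq:P_data}. By Remark~\ref{rem:w}, the ideal $wV$ is spanned by $w$ and $tw$. Since $w$ is non-zero at the two reduced points of $\Spec V$ on $\ell_{\{0,10\}}$, we have $V = V^\circ \times \CC^2$, where $wV=\CC^2$ and $V^\circ$ is smoothable. Therefore
\[
(V \otimes E)/\big(w(y_i-y_0) : i \neq 0\big) \cong (V^\circ \otimes E) \times \Lambda^{\times 2}.
\]
This algebra has dimension $2\dim G$, so it is a lower deformation of $G \otimes \Lambda$. Smoothing $V^\circ$, we find that $G \otimes \Lambda$ is a degeneration of a product of copies of $E$ and $\Lambda$. Now tensor with $\Lambda$, and apply Proposition~\ref{pro:E}.
\end{proof}

\section{Analysis of the obstruction}
\label{sec:obstruction}

It remains to show that $R := G \otimes \Lambda$ is not smoothable. We first check that the relations $w(y_i-y_0)=0$ prevent any lower deformation of the equations of $E$.

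\subsection{The lower deformations of $R$}

\begin{pro}
\label{pro:frozen}
Let $U$ be a lower deformation of $R$. After the change of generators in Proposition~\ref{pro:normal_form}, $U$ is defined by the following relations:
\begin{enumerate}
\item the relations \eqref{eq:deformed} for $P$, where $s=(s_+,s_-)$ and $s_\pm \in \CC[t]$ have degree at most one;
\item the undeformed relations of $E$, and the relations $w(y_i-y_0)=0$;
\item a relation $h:=h_0(t)-g(x)-g'(y)=0$, where $h_0$ is a monic quadratic, and $g$ and $g'$ are linear forms.
\end{enumerate}
Moreover, every lower deformation of $G$ is isomorphic to $G$, and so $G$ is not smoothable.
\end{pro}
\begin{proof}
Proposition~\ref{pro:normal_form} provides parameters $s_m(t)$ for $P$ and $s'_m(t)$ for $E$. For $i \notin \{319,639\}$ we have $(s_{i+1}-s_i)z_i=0$ by Lemma~\ref{lem:eigenvector}. As $z_i$ and $tz_i$ are independent, $s_m$ depends only on the half containing $m$.

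Write $\lambda_i := y_i-y_0$. The element $w\lambda_i \in U$ has weight less than $9$. Expand it in the monomial basis, let $\theta_i(t)w$ be the sum of its terms in $w$ and $tw$, and set
\[
\psi_i := w(\lambda_i-\theta_i).
\]
We claim that every $\psi_i$ vanishes. If not, let $\delta$ be the largest of their weights. The part of $\psi_i$ of weight $\delta$ has the form $\nu\bar\psi_i$, where $\nu \in \{1,t\}$ and $\bar\psi_i \in P \otimes E$ is homogeneous of degree at most two, with no term in $w$.

By Remark~\ref{rem:w}, $x_m\psi_i$ is the product of $\psi_i$ and a polynomial in $t$ of degree at most one. Taking terms of weight $\delta+3$, we see that $x_m\bar\psi_i=0$ in $G$ for all $m$. Every vertex of the graph of $P$ lies on a plain edge other than $\{0,10\}$, so this forces $\bar\psi_i$ to be a quadratic form in $x$ alone. On the other hand, the identity $(\lambda_j-\theta_j)\psi_i=(\lambda_i-\theta_i)\psi_j$ gives
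\[
\lambda_j\bar\psi_i=\lambda_i\bar\psi_j \quad \text{in } G.
\]
For distinct non-zero $i$ and $j$ the forms $\lambda_i$ and $\lambda_j$ are independent. Since $\bar\psi_i$ and $\bar\psi_j$ have no term in $w$, both vanish. This contradiction proves the claim.

Thus $wy_i=w(y_0+\theta_i)$ for every $i$, where $\theta_0=0$. Suppose that $j$ and $k$ are both distant from $i$ in the graph of $E$. Then
\[
0 = wy_i(y_j-y_k) = w(y_0+\theta_i)(\theta_j-\theta_k).
\]
If $\theta_j \neq \theta_k$, the right hand side has leading term a non-zero multiple of $wy_0$ or $twy_0$. Hence $\theta_j=\theta_k$. Every vertex shares a distant vertex with $0$, so all the $\theta_i$ vanish. Using any distant pair we find that $wy_0^2=0$, and hence that $w$ annihilates every quadratic form in $y$. Multiplying the relation for $y_m^2$ by $w$ now gives $s'_m(t)wy_0=0$, and so $s'_m=0$.

The tail of $t^2$ has weight less than $4$, which gives the relation $h=0$. We have shown that $U$ satisfies the stated relations, and by \eqref{eq:upper} they define it.

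The same argument applies to lower deformations of $G$, with constants in place of polynomials in $t$. In that case both forms in \eqref{eq:two_quadrics} vanish at $s$, by Lemma~\ref{lem:eigenvector}, and so $s=0$. The last statement follows from Proposition~\ref{pro:BB}.
\end{proof}

\begin{lem}
\label{lem:two_cases}
Let $U$ be as in Proposition~\ref{pro:frozen}, and assume that $U$ is smoothable. Then there is a $t_0 \in \CC$ such that one of the following holds.
\begin{enumerate}
\item\label{it:zero} $s=0$ and $h_0=(t-t_0)^2$.
\item\label{it:sigma} $s=(t-t_0)\sigma$ for some non-zero $\sigma \in \CC^2$, and $h=(t-t_0)^2$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:eigenvector} we have $Q_i(s(t))z_i=0$ for $i \in \{319,639\}$. If $s$ is constant it therefore vanishes, and $U=G[t]/(h)$. If in addition $h_0$ had distinct roots then, by Hensel's lemma, we would have $U \cong G \times G$, which is not smoothable. Thus we are in case~\eqref{it:zero}.

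Assume that $s$ is not constant. By \eqref{eq:two_quadrics}, at least one of the two polynomials $Q_i(s(t))$ has degree two. By Lemma~\ref{lem:eigenvector}, each $x_m$ acts on $z_i$ as a polynomial in $t$ of degree at most one. Hence
\[
0=hz_i=\big(h_i(t)-g'(y)\big)z_i
\]
for a monic quadratic $h_i$. Eliminating $t^2z_i$, we see that $g'(y)z_i$ lies in the span of $z_i$ and $tz_i$. These two monomials and the monomials $y_jz_i$ are part of our basis, and so $g'=0$. Therefore
\[
U=\big(P(s,h)\otimes E\big)/\big(w(y_i-y_0) : i \neq 0\big).
\]

If $g \neq 0$, Lemma~\ref{lem:reduced_point} provides a reduced point of $\Spec P(s,h)$ at which $w$ vanishes. The corresponding local factor of $U$ is $E$, which is not smoothable. Hence $g=0$, and $h=h_0$.

Since $z_i$ and $tz_i$ are independent, $h_0$ divides both polynomials $Q_i(s(t))$. By \eqref{eq:two_quadrics}, $s$ vanishes at every root of $h_0$. As $s$ is non-constant and has degree at most one, we are in case~\eqref{it:sigma}.
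\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Proposition~\ref{pro:G} and Theorem~\ref{thm:main}]
Suppose that $R$ is smoothable. We apply Proposition~\ref{pro:BB} twice, with two different choices of weights.

First give $t$ weight $1$, and the other variables weight $2$. We obtain a smoothable lower deformation $U \not\cong R$. Basis monomials have degree at most one in $t$, so $U$ is also a lower deformation for our usual weights. Moreover the tail of $t^2$ involves only $1$ and $t$, so that $g=g'=0$. In case~\eqref{it:zero} of Lemma~\ref{lem:two_cases} we would then have $U \cong R$. Hence we are in case~\eqref{it:sigma}. After translating $t$, the algebra $U$ is given by the relations of Proposition~\ref{pro:frozen} with
\[
s=t\sigma, \qquad h=t^2, \qquad \sigma \neq 0.
\]

These relations are homogeneous when all variables have weight $1$. Using this grading, we obtain a smoothable lower deformation $U' \not\cong U$. Its quadratic relations are those of $U$, modified by terms of degree at most one, and its cubic relations are modified by terms of degree at most two. Hence $U'$ is also a lower deformation of $R$ for our usual weights. By Proposition~\ref{pro:normal_form} it is brought into normal form by subtracting constants from the generators. Thus the coefficient of $t$ in its parameter $s$ is again $\sigma$. By Lemma~\ref{lem:two_cases} we have $s=(t-t_0)\sigma$ and $h=(t-t_0)^2$, so that $U' \cong U$. This contradiction shows that $R=G\otimes\Lambda$ is not smoothable.

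On the other hand, Proposition~\ref{pro:regenerate} and induction on $k$ give
\[
\Lambda_2^{\times M^k} \dg G^{\otimes k} \otimes \Lambda_2.
\]
As $\Lambda$ is smoothable, so are $\Lambda_2$ and $G^{\otimes k}\otimes\Lambda_2$. This proves Proposition~\ref{pro:G}. Finally, for $k \geq 2$ the algebra
\[
R^{\otimes k} \cong \big(G^{\otimes k}\otimes\Lambda_2\big)\otimes\Lambda^{\otimes(k-2)}
\]
is a tensor product of smoothable algebras, and is therefore smoothable.
\end{proof}

\begin{rem}
The algebra $R$ can be chosen to be defined over $\QQ$. Indeed, its structure constants are polynomials in the $c_{ij}$ with rational coefficients, and smoothability is a closed condition defined over $\QQ$. Hence Theorem~\ref{thm:main} remains true for all values of the constants attached to crossing edges in a dense Zariski open set.
\end{rem}

\begin{rem}
We have made no attempt to find a small example. The algebras $E$ and $P$ have dimensions $904$ and $12801$ respectively, so that $\dim R = 2(12800\cdot904+2)$. We do not know the smallest dimension in which either Theorem~\ref{thm:main} or Theorem~\ref{thm:dual} has an analogue, or whether the algebras in these theorems can be chosen to be Gorenstein.
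\end{rem}

\end{document}
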